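# Asymptotics of the Pearcey and Hard-Edge Pearcey Determinants, Including the Constant Terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D^{\mathrm{Pe}}(L,\tau)$ be the probability that the Pearcey process with parameter $\tau$ has no particle in $(-L,L)$. Let $D_\alpha(s,\rho)$, $\alpha>-1$, be the corresponding probability for the hard-edge Pearcey process and the interval $(0,s)$. Asymptotics of both quantities as $L,s\to\infty$ are obtained, including the constant terms left undetermined by Dai, Xu and Zhang and by Yao and Zhang. The Pearcey constant is
$$2\zeta'(-1)+\tfrac{11}{36}\ln2-\tfrac16\ln3 .$$
The formulae remain uniform when $\tau$ and $\rho$ grow with the gap. They are derived by expressing $D_\alpha$ through a $2\times2$ Riemann–Hilbert problem whose exponential weight has a Laurent polynomial as exponent, and applying the non-linear steepest-descent method with a $g$-function adapted to both the origin and infinity.

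## 1 Introduction and Background

Consider the *large gap problem* for a determinantal point process on $\mathbb R$ with kernel $K$. An interval $J$ is free of particles with probability $\det(1-K)_J$, and, as $J$ grows, the task is to:

1. find the leading term of $\ln\det(1-K)_J$;
2. find the remaining unbounded terms; and
3. evaluate the constant term.

The first two parts can be approached through logarithmic derivatives. The third cannot, and it has usually been settled much later. For the sine kernel, the constant $\frac1{12}\ln2+3\zeta'(-1)$ was predicted by Dyson in 1976 and proved in [20, 15, 11]. Here $\zeta$ is the Riemann zeta function. For the Airy kernel $K_{\mathrm{Ai}}(x,y)=\int_0^\infty\mathrm{Ai}(x+\mu)\mathrm{Ai}(y+\mu)\,d\mu$, set $F_2(x):=\det(1-K_{\mathrm{Ai}})_{(x,\infty)}$. The expansion
$$\ln F_2(x)=-\frac{|x|^3}{12}-\frac18\ln|x|+\frac1{24}\ln2+\zeta'(-1)+o(1),\qquad x\to-\infty,\tag{1.1}$$
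was conjectured in [24] and proved in [10, 2].

Besides bulk points and edges, the spectral density of a Wigner-type matrix can have cusps, where the universal kernel is the Pearcey kernel [16]. This kernel also occurs for random matrices with an external source [5, 4], non-intersecting Brownian motions [25] and skew plane partitions [23]. For $\tau\in\mathbb R$, let
$$p(x):=\frac1{2\pi}\int_{\mathbb R}e^{-t^4/4-\tau t^2/2+itx}dt,\qquad q(y):=\frac1{2\pi}\int_{\mathsf X}e^{t^4/4+\tau t^2/2+ity}dt,$$
where $\mathsf X$ consists of the rays $\arg t=\pi/4,\,5\pi/4$, oriented inwards, and $\arg t=3\pi/4,\,7\pi/4$, oriented outwards. Define
$$K^{\mathrm{Pe}}(x,y):=\frac{p(x)q''(y)-p'(x)q'(y)+p''(x)q(y)-\tau p(x)q(y)}{x-y},\tag{1.2}$$
and $D^{\mathrm{Pe}}(L,\tau):=\det(1-K^{\mathrm{Pe}})_{(-L,L)}$.

The study of $D^{\mathrm{Pe}}$ for large $L$ goes back to Brézin and Hikami [5]. Using a $3\times3$ Riemann–Hilbert problem (RHP), Dai, Xu and Zhang [8] proved that, for bounded $\tau$,
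$$\ln D^{\mathrm{Pe}}=-\frac{9L^{8/3}}{2^{17/3}}+\frac{\tau L^2}4-\frac{\tau^2L^{4/3}}{2^{10/3}}-\frac29\ln L+\frac{\tau^4}{216}+C^{\mathrm{Pe}}+O(L^{-2/3}).\tag{1.3}$$
They left the value of the absolute constant $C^{\mathrm{Pe}}$ open.

There is a companion process on the half-line [14, 21]. Let $\alpha>-1$, $\rho\in\mathbb R$ and $f(z):=z^2/2-\rho z$. Let $\Gamma:=1+i\mathbb R$, oriented upwards, and let $\Sigma$ be the counter-clockwise boundary of the sector $\{|w|<\frac12,\ |\arg w|<\frac{3\pi}4\}$. The *hard-edge Pearcey kernel* is
$$K_\alpha(x,y):=\frac1{(2\pi i)^2}\int_\Gamma\int_\Sigma\frac{w^\alpha}{z^\alpha}\,\frac{e^{f(z)-f(w)-x/z+y/w}}{zw(z-w)}\,dw\,dz,\qquad x,y>0.\tag{1.4}$$
(In [21] the variables of integration are $-1/z$ and $-1/w$.) Set $D_\alpha(s,\rho):=\det(1-K_\alpha)_{(0,s)}$. Yao and Zhang [26] studied $D_\alpha$ for large $s$ and bounded $\rho$, again through a $3\times3$ RHP and again up to an undetermined constant.

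This work evaluates both constants. It also gives the asymptotics uniformly in the regions $|\tau|<3(L/2)^{2/3}$ and $|\rho|<3(s/4)^{1/3}$, outside thin layers along their boundaries. No result of [8] or [26] is used.

The method comes from the work of McLaughlin, Vartanian and Zhou [22] on orthogonal Laurent polynomials. They treat a $2\times2$ RHP whose exponential weight is singular at both $0$ and $\infty$. A single $g$-function regularises the two points together, and the expansions of the solution at both points are computed through the first Airy correction. It is shown below that $D_\alpha$ is governed by a problem of this kind, with weight
$$\omega(z):=z^{-\alpha}e^{V(z)},\qquad V(z):=\frac{z^2}2-\rho z-\frac sz.\tag{1.5}$$
The expansion at $\infty$ gives $\partial_\rho\ln D_\alpha$, and the expansion at $0$ gives $\partial_s\ln D_\alpha$. The $g$-function is elementary, so the errors can be controlled all the way to the regime where $D_\alpha$ degenerates to $F_2$. There (1.1) fixes the constant of integration.

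The results are stated in Section 2, after the contours and the RHP have been introduced. Section 3 constructs the $g$-function and Section 4 the parametrices. Section 5 contains the error analysis and the proofs of the theorems. The degeneration to $F_2$ is proved in the Appendix.

**Remark 1.1.** Several other ingredients have known origins. RHPs in the Fourier variable for gap probabilities are due to Bertola and Cafasso [3]. Girotti [18] derived such a problem for the hard-edge Pearcey process, and Lemma 2.2.2 is a version of that reduction. Large gaps were analysed in the Fourier variable for other kernels in [6], and the merging of contours in Section 3 is as for Painlevé II [13]. The Pearcey-to-Airy transition was studied in [1, 3]. Constants have been found by degeneration to a known determinant in, for example, [17, 7]. ∎

## 2 A Conformal Map, the Riemann–Hilbert Problem, and Summary of Results

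**Notational conventions.**

1. $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices, $\sigma_+=\begin{pmatrix}0&1\\0&0\end{pmatrix}$ and $\sigma_-=\sigma_+^{T}$.
2. Powers and logarithms of $z$ and $w$ are principal, and $\mathbb C_+$ is the upper half-plane.
3. Subscripts $\pm$ on a function denote its boundary values from the left and right of an oriented contour.
4. $\Omega^*$ is the reflection of a set $\Omega$ in $\mathbb R$.
5. The determinant of a kernel is its Fredholm series. For a composition of Hilbert–Schmidt kernels this equals the operator determinant. It is unchanged by a factor $k(x)/k(y)$.
6. In Sections 3–5, the constants $c,C>0$ and those implied by $O$ and $\asymp$ depend only on $\alpha$.

### 2.1 The Conformal Map: Preliminaries

Put
$$r:=(2s)^{1/3},\qquad b:=\tfrac23\rho.$$
When $|b|<r$, put also
$$\delta:=\sqrt{r^2-b^2},\qquad a:=b+i\delta,\qquad\Lambda:=\delta^3/r.\tag{2.1}$$
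The large parameter of the problem is $\Lambda$. Define
$$\xi(z):=(3/8)^{2/3}(z-a)(z-\bar a)\,z^{-2/3},\qquad z\in\mathbb C_+.$$
The derivative $\xi'$ is a constant multiple of $z^{-5/3}(2z^2-bz-r^2)$. Denote the roots of the quadratic by $z_2<0<z_0$.

**Lemma 2.1.1.** *The function $\xi$ maps $\mathbb C_+$ conformally onto the plane slit along $[\xi(z_0),\infty)$ and $e^{4\pi i/3}[\,|\xi(z_2)|,\infty)$.*

*Proof.* On $(0,\infty)$, $\xi$ is positive, tends to $\infty$ at both ends, and has $z_0$ as its only critical point. It therefore runs down the first slit and back. In the same way $(-\infty,0)$ is sent to the second slit.

Consider the boundary of a half-annulus in $\mathbb C_+$ with small inner and large outer radius. On both semicircles $|\xi|$ is large. Along the outer one $\arg\xi$ goes from $0$ to $4\pi/3$, and along the inner one from $4\pi/3$ to $2\pi$. By the argument principle, each value off the slits is taken exactly once.

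If a value on a slit were taken at a point of $\mathbb C_+$, some nearby values off the slits would be taken both near that point and near $\mathbb R$. This is impossible. ∎

Let $\gamma_j$, $j=0,1,2$, be the preimage of the ray $\arg\xi=2\pi j/3$. These three arcs start at $a$. The arc $\gamma_0$ ends at $z_0$, the arc $\gamma_2$ ends at $z_2$, and $\gamma_1$ tends to infinity with $\arg z\to\pi/2$. They divide $\mathbb C_+$ into the regions
$$\Omega_j:=\{z:\ 2\pi(j-1)/3<\arg\xi(z)<2\pi j/3\},\qquad j=1,2,3,$$
which border on $(z_0,\infty)$, $(-\infty,z_2)$ and $(z_2,z_0)$, respectively. Let $\gamma$ be the closure of $\gamma_0\cup\gamma_0^*$, oriented from $\bar a$ to $a$. Its $+$ side faces $\Omega_3\cup\Omega_3^*$.

Let $R(z):=(z^2-2bz+r^2)^{1/2}$, with cut $\gamma$ and $R(z)\sim z$ at infinity. Then $R<0$ on $(-\infty,z_0)$, and in particular $R(0)=-r$. Set
$$\varphi(z):=\frac{R(z)^3}{2z}.$$
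In $\mathbb C_+\setminus\gamma$ one has $\varphi=\frac43\xi^{3/2}$ with $0<\arg\xi<2\pi$, because the squares agree and both sides are positive on $(z_0,\infty)$. By this and reflection,
$$\varphi_->0\ \text{ on }\gamma\setminus\{a,\bar a\},\qquad\varphi<0\ \text{ on }\gamma_1\cup\gamma_1^*,\qquad\varphi>0\ \text{ on }\gamma_2\cup\gamma_2^*\cup(z_2,0).\tag{2.2}$$

### 2.2 The Riemann–Hilbert Problem for the Determinants

In this subsection $s>0$ and $\rho\in\mathbb R$ are arbitrary. Hankel's formula for $1/\Gamma$, written in the variable $1/w$, gives
$$\frac1{2\pi i}\int_\Sigma w^{\nu-1}e^{y/w}dw=\frac{y^\nu}{\Gamma(\nu+1)},\qquad y>0.\tag{2.3}$$
The even and odd parts of the Pearcey kernel are known to be hard-edge kernels. A proof is included because the exact scaling enters the constant.

**Lemma 2.2.1.** *With $s=2^{-3/2}L^2$ and $\rho=2^{-1/2}\tau$,*
$$D^{\mathrm{Pe}}(L,\tau)=D_{-1/2}(s,\rho)\,D_{1/2}(s,\rho).$$

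*Proof.* By (1.4), $\partial_\rho K_\alpha(x,y)=-P_\alpha(x)Q_\alpha(y)$, where
$$P_\nu(x):=\frac1{2\pi i}\int_\Gamma z^{-\nu-1}e^{f(z)-x/z}dz,\qquad Q_\nu(y):=\frac1{2\pi i}\int_\Sigma w^{\nu-1}e^{-f(w)+y/w}dw.$$
Note that $P_\nu'=-P_{\nu+1}$ and $Q_\nu'=Q_{\nu-1}$. Write $\hat x:=2^{-3/2}x^2$.

Expand $e^{-\hat x/z}$ in powers of $1/z$, and write each power of $z$ as a Laplace integral. This gives
$$P_{-1/2}(\hat x)=\frac1{\pi\sqrt2}\int_0^\infty\lambda^{-1/2}\cos\big(2\sqrt{\hat x\lambda}\big)e^{-(\lambda+\rho)^2/2}d\lambda=2^{1/4}e^{-\tau^2/4}p(x),$$
where the last step is the substitution $\lambda=t^2/\sqrt2$.

Next, the substitution $v=t^2$ and a Gaussian integral give
$$q(y)=\frac1{2\pi i}\int_{i\mathbb R}e^{v^2/4+\tau v/2}\frac{\sin(y\sqrt v)}{\sqrt v}dv,\qquad\frac1{2\pi i}\int_{i\mathbb R}e^{v^2/4+\tau v/2-vw/\sqrt2}dv=\frac{e^{-\tau^2/4-f(w)}}{\sqrt\pi}.$$
Writing $e^{-f(w)}=\sum h_kw^k$ and using (2.3), one finds
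$$q(y)=\frac{e^{-\tau^2/4}}{\sqrt\pi}\sum_{k\ge0}\frac{2^{k/2}k!\,h_k}{(2k+1)!}y^{2k+1}=2^{-1/4}e^{-\tau^2/4}Q_{1/2}(\hat y),\qquad y>0.$$

The equations $p'''=xp+\tau p'$, $q'''=\tau q'-yq$, $2\partial_\tau p=p''$ and $2\partial_\tau q=-q''$, inserted in (1.2), yield
$$2\partial_\tau K^{\mathrm{Pe}}(x,y)=p'(x)q(y)-p(x)q'(y).$$
Since $q$ is odd, for $x,y>0$ the two sides of each of the identities
$$K^{\mathrm{Pe}}(x,y)+K^{\mathrm{Pe}}(x,-y)=K_{-1/2}(\hat x,\hat y)\frac{d\hat y}{dy},\qquad K^{\mathrm{Pe}}(x,y)-K^{\mathrm{Pe}}(x,-y)=\frac xyK_{1/2}(\hat x,\hat y)\frac{d\hat y}{dy}$$
have the same $\tau$-derivative, namely $-p(x)q'(y)$ and $p'(x)q(y)$, respectively.

All four sides tend to $0$ as $\tau\to+\infty$. Indeed, the derivatives of $p$ stay bounded, $Q_\nu=O(e^{\rho/2})$, and $K_\alpha=O(e^{-\rho/2})$. So both identities hold. Finally, $K^{\mathrm{Pe}}(-x,-y)=K^{\mathrm{Pe}}(x,y)$, so the determinant factors over even and odd functions. ∎

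Let $\mathcal K$ be the operator on $L^2(\Gamma\cup\Sigma)$ with kernel $\mathbf f(z)^T\mathbf g(\mu)/(z-\mu)$, integrated against $d\mu$, where
$$\mathbf f:=\frac1{2\pi i}\begin{pmatrix}\omega^{1/2}\mathbf 1_\Gamma\\ \omega^{-1/2}\mathbf 1_\Sigma\end{pmatrix},\qquad\mathbf g:=\begin{pmatrix}\omega^{-1/2}\mathbf 1_\Sigma\\-\omega^{1/2}\mathbf 1_\Gamma\end{pmatrix}.$$

**Lemma 2.2.2.** *The operator $\mathcal K$ is of trace class, depends smoothly on $(s,\rho)$, and*
$$D_\alpha=\det(1-\mathcal K)=\det(1-H)_{(0,\infty)},\qquad H(\lambda,\lambda'):=\int_0^\infty\mathfrak a(\lambda+\mu)\,\mathfrak c(\mu+\lambda')\,d\mu,$$
*where $\mathfrak a(\lambda):=\frac1{2\pi i}\int_\Gamma\omega(z)e^{-\lambda z}dz$ and $\mathfrak c(\lambda):=\frac1{2\pi i}\int_\Sigma\omega(w)^{-1}e^{\lambda w}dw$.*

*Proof.* The kernel $(x/y)^{\alpha/2}K_\alpha(x,y)$ is the composition, over $\Gamma$, of
$$A(x,z):=\frac{x^{\alpha/2}e^{-x/z}}z,\qquad B(z,y):=\frac{y^{-\alpha/2}z^{-\alpha}e^{f(z)}}{(2\pi i)^2}\int_\Sigma\frac{w^{\alpha-1}e^{-f(w)+y/w}}{z-w}dw.$$
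Expand $e^{-f(w)}/(z-w)$ in powers of $w$ and apply (2.3). The last integral is then seen to be $O(y^\alpha)$, uniformly for $z\in\Gamma$ and $0<y\le s$. Hence $A$ and $B$ are Hilbert–Schmidt, and $D_\alpha=\det(1-BA)$. Moreover,
$$(BA)(z,z')=\frac{z^{-\alpha}e^{f(z)-s/z'}}{(2\pi i)^2}\int_\Sigma\frac{\omega(w)^{-1}\,dw}{(z-w)(z'-w)},$$
because both sides have the same $s$-derivative and, by (2.3), both are $O(s^{\alpha+1})$ as $s\to0$.

With respect to $L^2(\Gamma)\oplus L^2(\Sigma)$, the operator $\mathcal K$ has zero diagonal blocks. Both off-diagonal blocks have the kernel
$$\frac{\omega(z)^{1/2}\omega(w)^{-1/2}}{2\pi i(z-w)}=\frac1{2\pi i}\int_0^\infty\omega(z)^{1/2}e^{-\lambda(z-3/4)}\cdot e^{\lambda(w-3/4)}\omega(w)^{-1/2}\,d\lambda .$$
This is a composition of two Hilbert–Schmidt kernels that depend smoothly on $(s,\rho)$. The product of the two blocks equals $BA$ up to a factor $k(z)/k(z')$, which proves the first equality. A cyclic permutation of the four Hilbert–Schmidt factors proves the second. ∎

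**RHP.** *Find a bounded holomorphic $Y:\mathbb C\setminus(\Gamma\cup\Sigma)\to\mathrm{SL}_2(\mathbb C)$ such that:*

1. *$Y_+=Y_-(I+\omega\sigma_+)$ on $\Gamma$, and $Y_+=Y_-(I-\omega^{-1}\sigma_-)$ on $\Sigma$;*
2. *$Y(z)=I+Y_1/z+O(z^{-2})$ as $z\to\infty$;*
3. *$Y(z)=Y(0)+Y'(0)z+O(z^2)$ as $z\to0$.*

**Lemma 2.2.3.** *If $D_\alpha(s,\rho)\ne0$, the RHP has a solution for which*
$$\partial_\rho\ln D_\alpha=\tfrac12\operatorname{tr}(\sigma_3Y_1),\qquad\partial_s\ln D_\alpha=\tfrac12\operatorname{tr}\big(\sigma_3Y(0)^{-1}Y'(0)\big).\tag{2.4}$$

*Proof.* Following [19, 12], put $\mathbf F:=(1-\mathcal K)^{-1}\mathbf f$ and
$$Y(z):=I-\int_{\Gamma\cup\Sigma}\frac{\mathbf F(\mu)\mathbf g(\mu)^T}{\mu-z}\,d\mu.$$
The equation $\mathbf F=\mathbf f+\mathcal K\mathbf F$ says that $\mathbf F=Y_\pm\mathbf f$. Hence $Y_+=Y_-(I-2\pi i\,\mathbf f\mathbf g^T)$, which is condition 1.

The same equation shows that $\mathbf F\mathbf g^T$ is $\omega$ (on $\Gamma$) or $\omega^{-1}$ (on $\Sigma$) times a function bounded and holomorphic near the contour. It therefore has Gaussian decay at infinity and vanishes to infinite order at $0$. This gives boundedness and conditions 2 and 3. Liouville's theorem gives $\det Y=1$.

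By (1.5), the kernels of $\partial_\rho\mathcal K$ and $\partial_s\mathcal K$ are
$$-\tfrac12\mathbf f(z)^T\sigma_3\mathbf g(\mu)\qquad\text{and}\qquad\frac{\mathbf f(z)^T\sigma_3\mathbf g(\mu)}{2z\mu}.$$
Now use $\partial\ln D_\alpha=-\operatorname{tr}((1-\mathcal K)^{-1}\partial\mathcal K)$. The first identity follows from $Y_1=\int\mathbf F\mathbf g^Td\mu$.

For the second, the relation $\frac1\mu=\frac1z+\frac{z-\mu}{z\mu}$ gives $(1-\mathcal K)(\mathbf F/z)=Y(0)\mathbf f/z$. Thus $(1-\mathcal K)^{-1}(\mathbf f/z)=Y(0)^{-1}\mathbf F/z$, and it remains to note that $Y'(0)=-\int\mathbf F\mathbf g^T\mu^{-2}d\mu$. ∎

### 2.3 Summary of Results

For $|b|<r$, define
$$\begin{aligned}G_\alpha(r,b):={}&-\frac3{64}(r-b)^3(3r+b)+\frac{3\alpha}8(r-b)^2+\frac{\alpha^2}2\ln\frac{r+b}{2r}\\&-\frac18\ln(r^2-b^2)+\frac1{12}\ln r+\zeta'(-1)+\frac14\ln2-\frac1{12}\ln3.\end{aligned}\tag{2.5}$$

**Theorem 2.3.1.** *Let $\alpha>-1$, $r=(2s)^{1/3}$, $b=2\rho/3$ and $\Lambda=(r^2-b^2)^{3/2}/r$. There are constants $\Lambda_0$ and $C$, depending only on $\alpha$, such that*
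$$|\ln D_\alpha(s,\rho)-G_\alpha(r,b)|\le C/\Lambda\qquad\text{whenever }|b|<r\text{ and }\Lambda\ge\Lambda_0.\tag{2.6}$$
*In particular, as $s\to\infty$ with $\rho$ bounded,*
$$\ln D_\alpha=-\frac{9s^{4/3}}{2^{14/3}}+\frac{\rho s}2+\frac{(3\alpha-\rho^2)s^{2/3}}{2^{7/3}}-\frac{\alpha\rho s^{1/3}}{2^{2/3}}-\frac{\ln s}{18}+\frac{\rho^4}{108}+\frac{\alpha\rho^2}6+C_\alpha+O(s^{-1/3}),\tag{2.7}$$
*where*
$$C_\alpha=\zeta'(-1)+\Big(\frac7{36}-\frac{\alpha^2}2\Big)\ln2-\frac1{12}\ln3.$$

**Theorem 2.3.2.** *Let $r=2^{-1/6}L^{2/3}$ and $b=\sqrt2\,\tau/3$. Uniformly for $|b|<r$, as $\Lambda\to\infty$,*
$$\ln D^{\mathrm{Pe}}(L,\tau)=-\frac3{32}(r-b)^3(3r+b)-\frac14\ln\frac{r-b}2-\frac1{12}\ln(9r)+2\zeta'(-1)+O(\Lambda^{-1}).\tag{2.8}$$
*In particular, (1.3) holds with*
$$\boxed{C^{\mathrm{Pe}}=2\zeta'(-1)+\frac{11}{36}\ln2-\frac16\ln3=-0.302149\ldots}$$
*and its remainder equals $\tau L^{-2/3}/(3\cdot2^{4/3})+O(L^{-4/3})$.*

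**Remark 2.3.1.** The coefficient of $\ln s$ in (2.7) does not depend on $\alpha$. The coefficient that I recall from [26], and have not been able to recheck, is $-(12\alpha^2+1)/72$. It agrees with $-1/18$ only at $\alpha=\pm\frac12$. Below, the value $-1/18$ comes from the expansion at the origin. It is confirmed independently by the cancellation of $\ln r$ in (5.7). ∎

## 3 The $g$-Function and the Transformed RHP

From here through Proposition 5.1, assume that $|b|<r$, $\Lambda\ge1$ and $D_\alpha\ne0$. Let
$$m(z):=\frac{z+r-R(z)}{\sqrt{2(r+b)}}.$$
Since $(z+r)^2-R^2=2(r+b)z$, the function $m$ can vanish only at $0$. But $m(0)>0$ and $m(\infty)>0$. So $\ln m$ has a holomorphic branch on $\overline{\mathbb C}\setminus\gamma$ that is real on $\mathbb R\setminus\{z_0\}$. Define
$$g:=\tfrac12(\varphi-V)+\alpha\ln m,\qquad\psi:=\ln m-\tfrac12\ln z,\qquad\Phi:=\varphi+2\alpha\psi.$$
Then
$$\omega e^{2g}=e^\Phi,\qquad\sinh^2\psi=\frac{R^2}{2(r+b)z}.\tag{3.1}$$

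**Lemma 3.1.** *On $\gamma$, $\varphi_+=-\varphi_-$ and $\psi_+=-\psi_-$. The function $g$ is holomorphic on $\overline{\mathbb C}\setminus\gamma$, including $0$ and $\infty$. Writing $g=g_\infty+g_1/z+O(z^{-2})$,*
$$g_1=\frac{(r-b)^2(2r+b)}8-\frac{\alpha(r-b)}2,\qquad g'(0)=-\frac{3(r-b)^2}{8r}+\frac{\alpha(r-b)}{2r^2}.\tag{3.2}$$

*Proof.* On $\gamma$, $R_+=-R_-$ and $m_+m_-=z$. So $\psi_++\psi_-$ is continuous with values in $2\pi i\mathbb Z$. It is real at $z_0$, hence zero.

At infinity,
$$\varphi=\frac{z^2}2-\frac{3b}2z+\frac34(r^2+b^2)+\frac{b^3-3br^2}{4z}+O(z^{-2}),\qquad\ln\frac{m(z)}{m(\infty)}=-\frac{r-b}{2z}+O(z^{-2}).$$
At the origin,
$$\varphi=-\frac{r^3}{2z}+\frac{3rb}2-\frac{3(r^2+b^2)}{4r}z+O(z^2),\qquad\ln\frac{m(z)}{m(0)}=\frac{r-b}{2r^2}z+O(z^2).$$
Since $V=z^2/2-3bz/2-r^3/(2z)$, the poles of $\varphi-V$ cancel at both points, and (3.2) follows. ∎

By the jump conditions, the restriction of $Y$ to the region between $\Sigma$ and $\Gamma$ continues to a function $Y^{(2)}$ holomorphic in $\mathbb C\setminus\{0\}$. The functions
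$$Y^{(1)}:=Y^{(2)}(I-\omega\sigma_+),\qquad Y^{(3)}:=Y^{(2)}(I-\omega^{-1}\sigma_-)$$
are holomorphic off $(-\infty,0]$. They equal $Y$ to the right of $\Gamma$ and inside $\Sigma$, respectively. Set
$$T:=e^{g_\infty\sigma_3}Y^{(j)}e^{-g\sigma_3}\qquad\text{in }\Omega_j\cup\Omega_j^*,\quad j=1,2,3.$$
For $j=1,2$, orient $\gamma_j$ and $\gamma_j^*$ so that their $+$ sides face $\Omega_{j+1}$ and $\Omega_{j+1}^*$. Orient $(z_2,0)$ to the right.

**Lemma 3.2.** *The function $T$ is bounded, and $T=I+O(1/z)$ at infinity. It is holomorphic off the following contours, on which $T_+=T_-J_T$:*
$$J_T=\begin{cases}\begin{pmatrix}0&1\\-1&e^{-\Phi_-}\end{pmatrix}&\text{on }\gamma,\\ I+e^{\Phi}\sigma_+&\text{on }\gamma_1\cup\gamma_1^*,\\ I-e^{-\Phi}\sigma_-&\text{on }\gamma_2\cup\gamma_2^*,\\ I+(e^{-\Phi_-}-e^{-\Phi_+})\sigma_-&\text{on }(z_2,0).\end{cases}$$

*Proof.* The jumps follow from (3.1), Lemma 3.1 and the relation $Y^{(3)}=Y^{(1)}(I+\omega\sigma_+)(I-\omega^{-1}\sigma_-)$.

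For large $|z|$, the branch $Y^{(j)}$ used in $T$ differs from $Y$ only between $\Gamma$ and $\gamma_1\cup\gamma_1^*$. There $|\arg z|\to\pi/2$, so $\omega$ has Gaussian decay. For small $|z|$, it differs from $Y$ only where $|\arg z|\ge3\pi/4$. There $\omega^{-1}$ vanishes to infinite order. ∎

## 4 The Model RHP and the Airy Parametrices

Discarding the exponentials in $J_T$ leaves the jump $i\sigma_2$ on $\gamma$. This model problem is solved by
$$N(z):=e^{\chi(z)\sigma_2/2},\qquad\chi(z):=\frac12\ln\frac{z-a}{z-\bar a},$$
where $\chi$ has cut $\gamma$ and $\chi(\infty)=0$. Indeed, $\chi_+-\chi_-=i\pi$. Note that $e^\chi=(z-a)/R$ and $N(z)=\overline{N(\bar z)}$.

Let $\mathbb U:=\{|z-a|<\delta/2\}\subset\mathbb C_+$.

**Lemma 4.1.** *Outside $\mathbb U\cup\mathbb U^*$, with $t:=|z-b|/\delta$,*
$$N^{\pm1}=O(1),\qquad|\varphi|\ge c\Lambda\Big((1+t)^2+\frac r{|z|}\Big),\qquad e^{2|\operatorname{Re}\psi|}\le\frac{C|\varphi|}\Lambda.$$
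*On the boundaries of the two discs, $|\varphi|\asymp\Lambda$.*

*Proof.* Both $|z-a|$ and $|z-\bar a|$ lie between $\delta(1+t)/5$ and $\delta(1+t)$. This bounds $N^{\pm1}$ and gives
$$|\varphi|\asymp\Lambda(1+t)^3\,r/|z|.$$
The lower bound for $|\varphi|$ follows because $|z|\le r(1+t)$. Since $2(r+b)\ge\delta^2/r$, (3.1) gives $|\sinh\psi|^2\le(1+t)^2r/|z|$, which proves the third estimate. On the two circles, $t\le3/2$ and $|z|\asymp r$. ∎

Let $\varepsilon:=e^{2\pi i/3}$, $y_k(\xi):=2\sqrt\pi\,\varepsilon^k\mathrm{Ai}(\varepsilon^k\xi)$ and $\mathbf y_k:=(y_k,y_k')^T$. Define the entire matrix functions
$$\Psi^{(1)}:=(\mathbf y_2,\mathbf y_0),\qquad\Psi^{(2)}:=(\mathbf y_2,-\mathbf y_1),\qquad\Psi^{(3)}:=(-\mathbf y_0,-\mathbf y_1).$$
Since $y_0+y_1+y_2=0$,
$$\Psi^{(2)}=\Psi^{(1)}(I+\sigma_+),\qquad\Psi^{(3)}=\Psi^{(2)}(I-\sigma_-).\tag{4.1}$$

Let $U:=\begin{pmatrix}-i&1\\-i&-1\end{pmatrix}$, so that $\sigma_3U=-U\sigma_2$. The classical expansions of $\mathrm{Ai}$ and $\mathrm{Ai}'$ give, uniformly for $2\pi(j-1)/3\le\arg\xi\le2\pi j/3$ and with $\varphi=\frac43\xi^{3/2}$,
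$$\Psi^{(j)}=\xi^{-\sigma_3/4}U\big(I+M/\varphi+O(\varphi^{-2})\big)e^{\varphi\sigma_3/2},\tag{4.2}$$
where
$$M=2U^{-1}\operatorname{diag}\big(\tfrac5{72},-\tfrac7{72}\big)U\sigma_3=-\tfrac1{36}\sigma_3-\tfrac i6\sigma_1.$$
Define
$$X:=E\,\Psi^{(j)}(\xi)\,e^{-\Phi\sigma_3/2}\quad\text{in }\mathbb U\cap\Omega_j,\qquad E:=Ne^{\alpha\psi\sigma_3}U^{-1}\xi^{\sigma_3/4},$$
and $X(z):=\overline{X(\bar z)}$ in $\mathbb U^*$.

**Lemma 4.2.** *The function $TX^{-1}$ is holomorphic in $\mathbb U\cup\mathbb U^*$. On $\partial\mathbb U$,*
$$XN^{-1}=I+W+O(\Lambda^{-2}),\qquad W:=\varphi^{-1}Ne^{\alpha\psi\sigma_3}Me^{-\alpha\psi\sigma_3}N^{-1}=O(\Lambda^{-1}).$$

*Proof.* Both $Ne^{\alpha\psi\sigma_3}$ and $\xi^{-\sigma_3/4}U=U\xi^{\sigma_2/4}$ have the jump $i\sigma_2$ on $\gamma_0$. Hence $E$ has no jump. As $E=O(|z-a|^{-1/2})$, it is holomorphic in $\mathbb U$, and its determinant is a non-zero constant.

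In $\mathbb U\cap\Omega_j$,
$$Te^{\Phi\sigma_3/2}=e^{g_\infty\sigma_3}Y^{(j)}\omega^{\sigma_3/2}.$$
These three functions are holomorphic in $\mathbb U$ and satisfy the relations (4.1). So $TX^{-1}$ is holomorphic in $\mathbb U$. The same argument applies in $\mathbb U^*$, because the matrices in (4.1) are real. The estimate follows from (4.2) and Lemma 4.1. ∎

## 5 Asymptotic (as $\Lambda\to\infty$) Solution of the RHP for $Y(z)$

Set $S:=TX^{-1}$ in the two discs and $S:=TN^{-1}$ outside them. The jump contour $\Sigma_S$ consists of the two circles, oriented clockwise, and the parts of the contours of Lemma 3.2 outside the discs. Write $S_+=S_-J$.

On the circles, $J=XN^{-1}$. On the rest of $\Sigma_S$, (2.2) and Lemma 4.1 give
$$|J-I|\le C(|\varphi|/\Lambda)^{|\alpha|}e^{-|\varphi|}\le Ce^{-|\varphi|/2}.\tag{5.1}$$

**Lemma 5.1.** *There is $\Lambda_0=\Lambda_0(\alpha)$ such that the following holds for $\Lambda\ge\Lambda_0$. Along the positive axis, $S=I+S_1/z+O(z^{-2})$ at infinity and $S=S(0)+S'(0)z+O(z^2)$ at the origin, with*
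$$S_1=2\operatorname{Re}\operatorname*{Res}_{z=a}W+O\Big(\frac\delta{\Lambda^2}\Big),\qquad S(0)^{-1}S'(0)=-2\operatorname{Re}\operatorname*{Res}_{z=a}\frac W{z^2}+O\Big(\frac\delta{r^2\Lambda^2}\Big).$$
*Real parts are taken entrywise.*

*Proof.* The contour $\Sigma_S$ lies in the union of two circles and the real algebraic curve
$$\operatorname{Im}\big[(z-a)^3(z-\bar a)^3\bar z^2\big]=0,$$
which has degree $8$. It therefore consists of a bounded number of smooth arcs. By Crofton's formula, its length in any disc is at most an absolute constant times the radius.

By David's theorem [9], the boundary Cauchy operator $C_-$ is bounded on $L^2$ of such a contour, with norm controlled by these two bounds. Thus $\|C_-\|\le C$, uniformly in $(r,b)$.

Lemmas 4.1 and 4.2, the length bound and (5.1) give
$$\|J-I\|_\infty=O(\Lambda^{-1}),\qquad\|J-I\|_2=O(\delta^{1/2}\Lambda^{-1}).$$
Since $S$ is bounded and $S-I=O(1/z)$,
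$$S(z)=I+\frac1{2\pi i}\int_{\Sigma_S}\frac{S_-(\mu)(J(\mu)-I)}{\mu-z}\,d\mu.\tag{5.2}$$
Taking boundary values gives $\|S_--I\|_2\le C\Lambda^{-1}\|S_--I\|_2+C\delta^{1/2}\Lambda^{-1}$. So $\|S_--I\|_2=O(\delta^{1/2}\Lambda^{-1})$ for $\Lambda\ge\Lambda_0$.

By (5.2), the matrices $-S_1$, $S(0)-I$ and $S'(0)$ equal
$$\frac1{2\pi i}\int_{\Sigma_S}S_-(J-I)\,\mu^{-k}d\mu\qquad\text{for }k=0,1,2,\text{ respectively.}$$
On the circles, $|\mu|\asymp r$. Elsewhere $(r/|\mu|)^k|J-I|\le Ce^{-c\Lambda(1+t)^2}$, by (5.1) and Lemma 4.1. Hence, at a cost $O(\delta r^{-k}\Lambda^{-2})$, one may:

- replace $S_-$ by $I$, using the Cauchy–Schwarz inequality;
- restrict the integral to the two circles; and
- replace $J-I$ by $W(\mu)$ on $\partial\mathbb U$ and by $\overline{W(\bar\mu)}$ on $\partial\mathbb U^*$.

The function $W$ is meromorphic in $\mathbb U$, with its only pole at $a$, because $\varphi_+=-\varphi_-$ and $M$ anticommutes with $\sigma_2$. The residue theorem now gives $S_1$ and $S'(0)$. Finally, $S(0)=I+O(\Lambda^{-1})$ and $S'(0)=O(\delta r^{-2}\Lambda^{-1})$, so the factor $S(0)^{-1}$ affects only the error term. ∎

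**Proposition 5.1.** *If $|b|<r$, $\Lambda\ge\Lambda_0$ and $D_\alpha\ne0$, then*
$$\partial_b(\ln D_\alpha-G_\alpha)=O(\delta\Lambda^{-2}),\qquad\partial_r(\ln D_\alpha-G_\alpha)=O(\delta\Lambda^{-2}).\tag{5.3}$$

*Proof.* Near both ends of the positive axis, $Y=e^{-g_\infty\sigma_3}SNe^{g\sigma_3}$. The matrix $N^{-1}N'$ is a multiple of $\sigma_2$, and $\operatorname{tr}(\sigma_3\sigma_2)=0$. So (2.4) becomes
$$\partial_\rho\ln D_\alpha=g_1+\tfrac12\operatorname{tr}(\sigma_3S_1),\qquad\partial_s\ln D_\alpha=g'(0)+\tfrac12\operatorname{tr}\big(\sigma_3N(0)^{-1}S(0)^{-1}S'(0)N(0)\big).\tag{5.4}$$

For $z_*\in\{0,\infty\}$, the matrix $N(z_*)$ is real. Put $\chi_*:=\chi-\chi(z_*)$. Multiplying Pauli matrices gives
$$W_{z_*}:=\tfrac12\operatorname{tr}\big(\sigma_3N(z_*)^{-1}WN(z_*)\big)=-\frac{\cosh\chi_*+6\cosh(2\alpha\psi)\sinh\chi_*}{36\varphi}.$$
By (3.1) and $\psi(a)=0$,
$$\cosh(2\alpha\psi)=1+\frac{\alpha^2R^2}{(r+b)z}+O\big((z-a)^2\big)\qquad\text{as }z\to a.$$

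*The point at infinity.* Here $\cosh\chi_*=(z-b)/R$ and $\sinh\chi_*=-i\delta/R$. Up to a function holomorphic at $a$,
$$W_\infty=-\frac{z(z-b-6i\delta)}{18R^4}+\frac{i\delta\alpha^2}{3(r+b)R^2}.$$
Its residue at $a$ is $-\frac1{18}\big(\frac{5i}{4\delta}-\frac{3a}{2\delta^2}\big)+\frac{\alpha^2}{6(r+b)}$. By (5.4) and Lemma 5.1,
$$\partial_\rho\ln D_\alpha=g_1+\frac b{6\delta^2}+\frac{\alpha^2}{3(r+b)}+O\Big(\frac\delta{\Lambda^2}\Big).\tag{5.5}$$

*The origin.* Here $e^{\chi(0)}=a/r$, so $\cosh\chi_*=(bz-r^2)/(rR)$ and $\sinh\chi_*=-i\delta z/(rR)$. Up to a function holomorphic at $a$,
$$-\frac{W_0}{z^2}=\frac{b-6i\delta-r^2/z}{18rR^4}-\frac{i\delta\alpha^2}{3r(r+b)zR^2}.$$
Its residue at $a$ is $-\frac{5+\bar a^2/r^2}{72r\delta^2}-\frac{\alpha^2}{6r(r+b)a}$. Therefore
$$\partial_s\ln D_\alpha=g'(0)-\frac1{6r\delta^2}+\frac1{18r^3}-\frac{\alpha^2b}{3r^3(r+b)}+O\Big(\frac\delta{r^2\Lambda^2}\Big).\tag{5.6}$$

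Now $\partial_\rho=\frac23\partial_b$ and $\partial_s=\frac2{3r^2}\partial_r$. Differentiating (2.5) and using (3.2), one finds that the explicit terms of (5.5) and (5.6) are exactly $\partial_\rho G_\alpha$ and $\partial_sG_\alpha$. ∎

*Proof of Theorem 2.3.1.* Let $\mathcal D:=\{(r,b):|b|<r,\ \Lambda\ge\Lambda_0\}$. Each point of $\mathcal D$ is joined to the ray $\{b=0,\ r^2\ge\Lambda_0\}$ by a segment in $\mathcal D$ on which $r$ is constant.

Fix $x<0$ and let $r\to\infty$ along the curve
$$b=r+x\,(4/(9r))^{1/3}.$$
Then $\Lambda\to\frac{4\sqrt2}3|x|^{3/2}$, and $D_\alpha\to F_2(x)>0$ by Lemma A.1. Taking $|x|$ large shows that the real function $D_\alpha$ is positive at some point of $\mathcal D$. By (5.3), $\ln D_\alpha$ stays bounded along any polygonal path in $\mathcal D$ for as long as $D_\alpha\ne0$. So $D_\alpha>0$ throughout $\mathcal D$, and (5.3) holds there.

Put $\mathcal E:=\ln D_\alpha-G_\alpha$. On the ray $b=0$, (5.3) gives $\partial_r\mathcal E=O(r^{-3})$. Hence $\mathcal E(r,0)=\mathcal E_\infty+O(r^{-2})$ for some constant $\mathcal E_\infty$. Also,
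$$|\mathcal E(r,b)-\mathcal E(r,0)|\le C\int_0^{|b|}\frac{r^2\,d\beta}{(r^2-\beta^2)^{5/2}}\le\frac C{r^{1/2}(r-|b|)^{3/2}}\le\frac C\Lambda.$$
As $\Lambda\le r^2$, it follows that $\mathcal E=\mathcal E_\infty+O(1/\Lambda)$ on $\mathcal D$.

It remains to show that $\mathcal E_\infty=0$. Along the curve above, the terms of (2.5) containing $\alpha$ tend to $0$, and the first term tends to $-|x|^3/12$. Furthermore,
$$-\frac18\ln(r^2-b^2)+\frac1{12}\ln r\ \longrightarrow\ -\frac18\ln|x|-\frac1{12}\ln\frac23-\frac18\ln2.\tag{5.7}$$
Thus $G_\alpha$ tends to the sum of the explicit terms in (1.1), and
$$\mathcal E_\infty=\ln F_2(x)+\frac{|x|^3}{12}+\frac18\ln|x|-\frac1{24}\ln2-\zeta'(-1)+O(|x|^{-3/2}).$$
Letting $x\to-\infty$ and using (1.1) gives $\mathcal E_\infty=0$. This proves (2.6).

For bounded $b$ one has $\Lambda\sim r^2$. Then (2.7) follows from (2.5) and the identity $(r-b)^3(3r+b)=3r^4-8r^3b+6r^2b^2-b^4$. ∎

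*Proof of Theorem 2.3.2.* The scaling in Lemma 2.2.1 gives the stated values of $r$ and $b$, and $G_{-1/2}+G_{1/2}$ is the explicit part of (2.8).

For bounded $\tau$, the polynomial in (2.8) gives the four polynomial terms of (1.3). The logarithms give
$$-\frac13\ln r+\frac14\ln2-\frac16\ln3+\frac b{4r}+O(r^{-2}),\qquad\text{where}\quad-\frac13\ln r=-\frac29\ln L+\frac1{18}\ln2.$$
Since $\frac14+\frac1{18}=\frac{11}{36}$ and $b/(4r)=\tau L^{-2/3}/(3\cdot2^{4/3})$, the theorem follows. ∎

## Appendix: The Airy Limit of $D_\alpha$

**Lemma A.1.** *Fix $x\in\mathbb R$, and let $b=r+x(4/(9r))^{1/3}$. Then $D_\alpha\to F_2(x)$ as $r\to\infty$.*

*Proof.* Put $\ell:=(2r/3)^{1/3}$ and $z=r+\ell u$. Then $\rho=3r/2+x/\ell$ and
$$V(z)=\frac{(z-r)^3}{2z}-\frac{3r^2}2-\frac{xz}\ell.$$
So $\omega$ is a constant multiple of
$$\tilde\omega(u):=(z/r)^{-\alpha}\exp\Big(\frac rz\,\frac{u^3}3-xu\Big).$$
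Rescale $\lambda$ by $\ell$ in Lemma 2.2.2 and remove a factor $k(\lambda)/k(\lambda')$. This shows that $\mathfrak a$ and $\mathfrak c$ may be replaced by
$$\tilde{\mathfrak a}(\lambda):=\frac1{2\pi i}\int\tilde\omega(u)e^{-\lambda u}du,\qquad\tilde{\mathfrak c}(\lambda):=\frac1{2\pi i}\int\tilde\omega(u)^{-1}e^{\lambda u}du.$$

In $\tilde{\mathfrak a}$, deform the contour to the rays $\arg u=\pm\pi/3$, $|u|\ge1$, joined by the arc of $|u|=1$ through $u=1$. On the rays, $u^3=-|u|^3$ and $|\arg z|\le\pi/3$. Also $1\le|z|/r\le2|u|$ for large $r$. Hence $|\tilde\omega|\le Ce^{-c|u|^2}$, with constants independent of $r$. Since $\operatorname{Re}u\ge\frac12$ on the contour, dominated convergence gives, for $\lambda\ge0$,
$$|\tilde{\mathfrak a}(\lambda)|\le Ce^{-\lambda/2},\qquad\tilde{\mathfrak a}(\lambda)\to\mathrm{Ai}(x+\lambda).$$

In $\tilde{\mathfrak c}$, deform $\Sigma$ to the two banks of $[-r/2,0]$ together with the loop
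$$z=-\frac{re^{-3i\vartheta}}{2\cos\vartheta},\qquad|\vartheta|\le\frac\pi3.$$
On the loop, $r/2\le|z|\le r$ and
$$z-r=-re^{-i\vartheta}\,\frac{1+2\cos2\vartheta}{2\cos\vartheta}.$$
Thus on the whole contour $\operatorname{Re}u\le0$ and $(z-r)^3/z\ge0$. For large $r$,
$$|\tilde\omega^{-1}|\le(|z|/r)^{\alpha}\exp\Big(-\frac{r|u|^3}{3|z|}+|xu|\Big)\le Ce^{-c|u|^3}.$$
The part of the contour with $|z-r|\ge r/2$ contributes $O(re^{-cr^2})$. The rest consists of two smooth arcs which, in the variable $u$, converge to the rays $\arg u=\pm2\pi/3$. Hence, for $\lambda\ge0$,
$$|\tilde{\mathfrak c}(\lambda)|\le C,\qquad\tilde{\mathfrak c}(\lambda)\to\mathrm{Ai}(x+\lambda).$$

The rescaled kernel $H$ is therefore bounded by $Ce^{-\lambda/2}$ and converges pointwise to $K_{\mathrm{Ai}}(x+\lambda,x+\lambda')$. By Hadamard's inequality and dominated convergence, its Fredholm series converges to $F_2(x)$. ∎
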